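\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RP{\mathbb{RP}}
\def\sh{\mathbin{\#}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nonsingular bilinear maps beyond Milgram's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milgram and Lam constructed nonsingular bilinear maps $\R^{n+1}\times\R^{n+1}\to\R^N$ with $N=2n-\alpha(n)+O(1)$, where $\alpha(n)$ is the binary digit sum of $n$. We prove that this bound is not optimal up to an additive constant, and that no function of $\alpha(n)$ bounds $2n-N$: this difference can be arbitrarily large when $\alpha(n)=3$. The proof turns monomorphisms of vector bundles over projective spaces into bilinear maps. As an application, we express the least target dimension exactly, in terms of immersions of projective spaces, for infinite families of nearly square sizes.
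\end{abstract}

\maketitle

\section{Introduction}

A bilinear map $\Phi:\R^r\times\R^s\to\R^N$ is \emph{nonsingular} if $\Phi(u,v)\neq 0$ whenever $u\neq 0$ and $v\neq 0$. The least $N$ for which such a map exists is denoted by $r\sh s$. The problem of finding this number goes back to Stiefel \cite{Stiefel} and Hopf \cite{Hopf}. It is related to division algebras, sums of squares and immersions of projective spaces \cite[Chapter 12]{Shapiro}, and also to phase retrieval and matrix recovery \cite{WX}.

The known lower bounds are topological. Let $\xi$ be the tautological line bundle over a real projective space, and let $\tau(r,s)$ be the least $m$ such that both $s\xi$ over $\RP^{r-1}$ and $r\xi$ over $\RP^{s-1}$ embed in trivial bundles of rank $m$. A nonsingular map provides both embeddings, so $\tau(r,s)\leq r\sh s$. Let $\imm(g)$ be the least dimension of a Euclidean space in which $\RP^g$ immerses. Since $T\RP^g\oplus\R\cong(g+1)\xi$, we have
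\begin{equation}\label{e:TauImm}
	\tau(g+1,g+1)\leq \imm(g)+1.
\end{equation}

The upper bounds come from explicit formulas. Multiplication of polynomials gives $(n+1)\sh(n+1)\leq 2n+1$. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. In 1967--68, Milgram \cite{Milgram} and Lam \cite{Lam} showed that
\begin{equation}\label{e:Milgram}
	(n+1)\sh(n+1)\leq 2n-\alpha(n)+O(1).
\end{equation}
If $\alpha(n)=1$, the Stiefel--Hopf condition gives the lower bound $2n$. Other constructions, such as those in \cite{Adem,DL}, are better for particular sizes. As far as we know, none improves (\ref{e:Milgram}) by an unbounded amount. This leaves the question whether (\ref{e:Milgram}) is optimal up to the constant, or at least whether the saving over $2n$ is bounded in terms of $\alpha(n)$. Both questions have a negative answer.

\begin{thm}\label{t:Main}
	Let $c$ be a positive integer.
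	\begin{enumerate}
	\item[(a)] There are infinitely many $n$ with $\alpha(n)=3$ and
	\[
		(n+1)\sh(n+1)\leq 2n-c.
	\]
	\item[(b)] Every residue class modulo a power of two contains an infinite arithmetic progression of integers $n$ with
	\[
		(n+1)\sh(n+1)\leq 2n-\alpha(n)-c.
	\]
	\end{enumerate}
\end{thm}

\subsection*{Plan of the argument}
The main step shows that a solution of the topological problem yields a bilinear map once both sizes are increased by multiples of a large power of two.

\begin{thm}\label{t:Lin}
	For all $r,s\geq 1$ there is a power of two $K_0$ such that, for all positive multiples $K,K'$ of $K_0$,
	\begin{align*}
		(K+r)\sh(K'+s)&\leq K+K'+\tau(r,s),\\
		(K+r)\sh(K+s)&\leq 2K+1-\alpha(K)+\tau(r,s).
	\end{align*}
\end{thm}

To prove it, we regard $u$ and $v$ as polynomials with coefficients in a Clifford algebra. In Section \ref{s:Forms} we write down bilinear equations that force $u=xP$ and $v=xQ$, where $P,Q$ are scalar polynomials and $x$ represents a point of $\RP^{r-1}$ or of $\RP^{s-1}$. We have no description of the pairs $(P,Q)$ that occur, and we need none, because the obstruction to removing these solutions by a perturbation can be made to depend only on $x$. In Section \ref{s:Lin} the two bundle monomorphisms are used to build such a perturbation. The divisibility of $K$ and $K'$ provides enough spare equations to make it bilinear.

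The second step supplies good topological solutions. It is carried out in Section \ref{s:Euler}, using Euler classes in a Postnikov section of the sphere spectrum.

\begin{prp}\label{p:Imm}
	For every $h\geq 0$ there is an integer $a(h)\geq 1$, with $a(0)=1$, that has the following property. For every $c\geq 1$, if $g>0$ is divisible by a sufficiently large power of two, depending on $c$ and $h$, and $\alpha(g)>a(h)$, then
	\[
		\imm(g+h)\leq 2(g+h)-c.
	\]
\end{prp}

For small $c$, immersions of this kind are known from obstruction theory; see \cite{Davis}.

\begin{proof}[Proof of Theorem \ref{t:Main}]
	Fix a residue class $h$ modulo $2^j$, with $0\leq h<2^j$. By Proposition \ref{p:Imm} there is a multiple $g$ of $2^j$ such that $\alpha(g)=a(h)+1$ and
	\[
		\imm(g+h)\leq 2(g+h)-\big(c+a(h)+\alpha(h)+3\big)=2(g+h)-\alpha(g+h)-c-2.
	\]
	Apply Theorem \ref{t:Lin} with $r=s=g+h+1$. We may assume that $K_0>g+h$, so that $2^j$ divides $K_0$. Let $K$ be a positive multiple of $K_0$ and let $n=K+g+h$. Then $\alpha(n)=\alpha(K)+\alpha(g+h)$, and (\ref{e:TauImm}) gives
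	\[
		(n+1)\sh(n+1)\leq 2K+2-\alpha(K)+\imm(g+h)\leq 2n-\alpha(n)-c.
	\]
	This proves (b). For (a), take $h=0$ and let $K$ be a power of two.
\end{proof}

The last section contains two applications.
\begin{enumerate}
\item The first inequality of Theorem \ref{t:Lin} is an equality if $r=s\geq 9$, the numbers $K,K'$ are sufficiently divisible by two, and $\binom{K+K'}{K}$ is odd.
\item We obtain large spaces of real matrices that contain no matrix of rank one.
\end{enumerate}
We do not determine $r\sh r$ in general, and we give no estimate for $K_0$. We also do not know whether Theorem \ref{t:Main}(a) holds with $\alpha(n)=2$.

\section{Alternating maps on polynomials}\label{s:Forms}

\subsection*{The forms $\omega_j$}
Let $H$ be a finite-dimensional Euclidean space. We extend its inner product $\R[[t]]$--bilinearly to $H[[t]]$. Fix $j\geq 0$ and put $z=t^{2^{j+1}}$. Any $u,v\in H[[t]]$ have unique presentations
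\[
	u=\sum_{0\leq\rho<2^j}t^\rho\big(a_\rho+t^{2^j}b_\rho\big),\qquad
	v=\sum_{0\leq\rho<2^j}t^\rho\big(a'_\rho+t^{2^j}b'_\rho\big)
\]
with $a_\rho,b_\rho,a'_\rho,b'_\rho\in H[[z]]$. Define two elements of $\R[[z]]$ by
\[
	\omega_j(u,v)=\sum_\rho\big(\ip{a_\rho}{b'_\rho}-\ip{b_\rho}{a'_\rho}\big),\qquad
	\nu_j(u)=\sum_\rho\big(\ip{a_\rho}{a_\rho}-z\ip{b_\rho}{b_\rho}\big).
\]
The map $\omega_j$ is alternating and $\R[[z]]$--bilinear. In the next lemma, the degrees and roots of $\omega_j$ and $\nu_j$ refer to the variable $z$.

\begin{lem}\label{l:Forms}
	Let $u,v\in H[[t]]$ be nonzero.
	\begin{enumerate}
	\item[(a)] If $P,Q\in\R[[t^{2^j}]]$, then $\omega_j(uP,uQ)=\nu_j(u)\,\omega_j(P,Q)$.
	\item[(b)] We have $\nu_j(u)\neq 0$ and $\ord_t\nu_j(u)\leq 2\ord_t u$.
	\item[(c)] Suppose that $u,v$ are polynomials, and let $D=\lfloor \deg u/2^j\rfloor$, $D'=\lfloor\deg v/2^j\rfloor$. Then $\deg\omega_j(u,v)\leq (D+D'-1)/2$, and $\nu_j(u)$ has at most $\lfloor D/2\rfloor$ distinct negative roots.
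	\item[(d)] If $P,Q\in\R[t^{2^j}]$ are nonzero, coprime and not both in $\R[z]$, then $\omega_j(P,Q)\neq 0$.
	\end{enumerate}
\end{lem}
\begin{proof}
	(a) Write $P=P_0+t^{2^j}P_1$ and $Q=Q_0+t^{2^j}Q_1$ with $P_i,Q_i\in\R[[z]]$. Then $\omega_j(P,Q)=P_0Q_1-P_1Q_0$. Omitting the index $\rho$, a summand of $\omega_j(uP,uQ)$ is
	\[
		\ip{aP_0+zbP_1}{aQ_1+bQ_0}-\ip{aP_1+bP_0}{aQ_0+zbQ_1}
		=\big(\ip aa-z\ip bb\big)(P_0Q_1-P_1Q_0).
	\]

	(b) The lowest terms of a sum of squares do not cancel. The series $\sum\ip{a_\rho}{a_\rho}$ and $z\sum\ip{b_\rho}{b_\rho}$, when nonzero, have even and odd order in $z$, respectively. Hence $\ord_t\nu_j(u)$ is twice the least order in $t$ of the series $a_\rho$ and $t^{2^j}b_\rho$.

	(c) We have $\deg_z a_\rho\leq D/2$ and $\deg_z b_\rho\leq (D-1)/2$, and similarly for $v$. This gives the first claim, and also $\deg\nu_j(u)\leq D$. Since $\nu_j(u)\geq 0$ for $z<0$, its negative roots have even multiplicity.

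	(d) If $P_0Q_1=P_1Q_0$, then $Q/P\in\R(z)$. Coprime elements of $\R[z]$ remain coprime in $\R[t]$, so $P,Q\in\R[z]$.
\end{proof}

\begin{rem}
	On scalar polynomials of degree at most $n$, the forms $\omega_j$ have $\sum_j\lfloor n/2^j\rfloor=2n-\alpha(n)$ coefficients in total. Together with one inner product they give a nonsingular map. Thus, on their own, they only recover the bound (\ref{e:Milgram}) of Milgram and Lam.
\end{rem}

\subsection*{A map that detects linear dependence}
Fix $r,s\geq 1$ until the end of Section \ref{s:Lin}, and put
\[
	L=r+s-1,\qquad M=2^L,\qquad p=2L+2.
\]
Let $U$ be the real Clifford algebra on $L$ anticommuting generators with square $-1$. It has dimension $M$, and we declare its monomial basis orthonormal. Let $U_0$ be the span of $1$ and the generators. Choose an orthogonal decomposition
\[
	U_0=U_1\oplus U_2,\qquad \dim U_1=r,\quad\dim U_2=s.
\]
Let $x\mapsto\bar x$ be the linear involution of $U_0$ that fixes $1$ and negates the generators. Then $x\bar x=\bar xx=|x|^2$. Let $W=U/\R 1$, with projection $\pi:U\to W$. Define $\Gamma:U\times U\to W$ by
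\[
	\Gamma(x+x',y+y')=\pi(\bar xy+\bar xy'-\bar yx'),\qquad x,y\in U_0,\quad x',y'\in U_0^\perp.
\]
This bilinear map is alternating. For $x\in U_0$ and $y\in U$ we have $\Gamma(x,y)=\pi(\bar xy)$. Therefore
\begin{equation}\label{e:Gamma}
	\ker\Gamma(x,-)=\R x\qquad\text{for every }0\neq x\in U_0.
\end{equation}

\begin{prp}\label{p:Omega}
	There are alternating bilinear maps $\Omega_0,\Omega_1:U\times U\to W$ such that the $\R[w]$--bilinear map
	\[
		\Omega=\Omega_0+w\Omega_1+w^p\Gamma:U[w]\times U[w]\to W[w]
	\]
	vanishes on $(u,v)$ only if $u$ and $v$ are linearly dependent over $\R(w)$.
\end{prp}
\begin{proof}
	Identify the vector space $U$ with the real polynomials in $t$ of degree less than $M$. Setting $w=t^M$ identifies $U[[w]]$ with $\R[[t]]$. We use the forms $\omega_j$ with $H=\R$. For $j<L$, the form $\omega_j$ takes values in $\R[[t^{2^{j+1}}]]$. This is a free $\R[[w]]$--module of rank $M/2^{j+1}$, with a basis of monomials of degree less than $M$. These ranks add up to $M-1=\dim W$, so we obtain an alternating $\R[[w]]$--bilinear map
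	\[
		\Omega'=(\omega_0,\dots,\omega_{L-1}):U[[w]]\times U[[w]]\to W[[w]].
	\]
	For $u,v\in U$, each $\omega_j(u,v)$ has degree less than $2M$ in $t$. Hence $\Omega'=\Omega_0+w\Omega_1$ for some $\Omega_0,\Omega_1$.

	We claim that $\Omega'(u,v)\not\equiv 0\pmod{w^p}$ if the reductions of $u,v$ modulo $w$ are linearly independent in $U$. Suppose the contrary. We construct $\lambda_j\in\R[[t^{2^j}]]$, for $0\leq j\leq L$, such that
	\begin{equation}\label{e:Descent}
		wv\equiv\lambda_ju\pmod{w^{p-2j}}.
	\end{equation}
	Since $\ord_tu<M$, we can take $\lambda_0=wv/u$. Given $\lambda_j$ with $j<L$, write $\lambda_j=\lambda'+t^{2^j}\lambda''$, where $\lambda',\lambda''\in\R[[t^{2^{j+1}}]]$. By Lemma \ref{l:Forms}(a),
	\[
		\nu_j(u)\lambda''=\omega_j(u,\lambda_ju)\equiv w\,\omega_j(u,v)\equiv 0\pmod{w^{p-2j}}.
	\]
	By Lemma \ref{l:Forms}(b), $\ord_t\nu_j(u)<2M$. So $w^{p-2j-2}$ divides $\lambda''$, and we can take $\lambda_{j+1}=\lambda'$.

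	For $j=L$, (\ref{e:Descent}) reads $wv\equiv\lambda_Lu\pmod{w^2}$ with $\lambda_L\in\R[[w]]$. It follows that $w$ divides $\lambda_L$, and then that $v$ is a real multiple of $u$ modulo $w$. This contradiction proves the claim.

	Now let $u,v\in U[w]$ be independent over $\R(w)$. Their span over $\R((w))$ meets $U[[w]]$ in a direct summand of rank two. A basis $u',v'$ of this summand is independent modulo $w$, so $\Omega(u',v')\equiv\Omega'(u',v')\not\equiv0\pmod{w^p}$. As $\Omega$ is alternating, $\Omega(u,v)$ is a nonzero multiple of $\Omega(u',v')$.
\end{proof}

\subsection*{Equations that exclude common factors}
Let $e\geq 1$ and let $k,k'$ be positive multiples of $2^e$. From now on, a subscript $i$ on a polynomial in $w$ denotes its coefficient of $w^i$. Put
\begin{equation}\label{e:V}
	V=\{u\in U[w]\mid \deg u\leq k,\ u_k\in U_1\},\qquad
	V'=\{v\in U[w]\mid \deg v\leq k',\ v_{k'}\in U_2\}.
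\end{equation}
These spaces have dimensions $Mk+r$ and $Mk'+s$. Let $\sigma=\alpha(k)-1$ if $k=k'$, and $\sigma=0$ otherwise.

\begin{prp}\label{p:Theta}
	There is a bilinear map $\Theta:V\times V'\to\R^{k+k'-\sigma-e}$ with the following property. Suppose that $u,v$ are nonzero, linearly dependent over $\R(w)$, and $\Theta(u,v)=0$. Then $u=xP$ and $v=xQ$, where $x\in U$ and $P,Q\in\R[w]$ are coprime. Moreover, for some $0\leq j<e$, one of the following holds:
	\begin{enumerate}
	\item[(I)] $x\in U_1$, $\deg P=k$ and $\deg Q=k'-2^j$;
	\item[(II)] $x\in U_2$, $\deg P=k-2^j$ and $\deg Q=k'$.
	\end{enumerate}
\end{prp}
\begin{proof}
	We use the forms $\omega_j$ with $H=U$ and with $w$ in place of $t$. For $0\leq j<e$ let $n_j=(k+k')/2^{j+1}$. The first group of coordinates of $\Theta(u,v)$ consists of the values of $\omega_j(u,v)$ at $z=-1,\dots,-(n_j-1)$, for all $j<e$. Their number is $(k+k')(1-2^{-e})-e$. The second group depends on the case.
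	\begin{itemize}
	\item If $k\neq k'$, write $u=\sum_{0\leq\rho<2^e}w^\rho u^{(\rho)}(w^{2^e})$, and likewise for $v$. Take the coefficients of $\sum_\rho\ip{u^{(\rho)}}{v^{(\rho)}}$. This polynomial has degree less than $(k+k')/2^e$, because $\ip{u_k}{v_{k'}}=0$.
	\item If $k=k'$, take $\sum_i\ip{u_i}{v_i}$ and the coefficients of $\omega_j(u,v)$ for all $j\geq e$. By Lemma \ref{l:Forms}(c), this gives $1+\sum_{j\geq e}\lfloor k/2^j\rfloor=2k/2^e-\sigma$ coordinates.
	\end{itemize}
	In both cases the total is $k+k'-\sigma-e$.

	Let $u,v$ be as in the statement. Write $v=(Q/P)u$ with $P,Q$ coprime. Then $u=GP$ and $v=GQ$ for some nonzero $G\in U[w]$.

	Suppose that $P,Q\in\R[w^{2^e}]$. If $k\neq k'$, the polynomial in the second group, evaluated at $w^{2^e}$, is $PQ$ times a nonzero sum of squares. If $k=k'$ and $P,Q$ are constant, then $\sum_i\ip{u_i}{v_i}\neq0$. If $k=k'$ and they are not both constant, take the largest $j$ with $P,Q\in\R[w^{2^j}]$. Then $j\geq e$, and $\omega_j(u,v)\neq 0$ by Lemma \ref{l:Forms}(a), (b) and (d). Each case contradicts $\Theta(u,v)=0$.

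	Hence the largest $j$ with $P,Q\in\R[w^{2^j}]$ is less than $e$. Put
	\[
		a=\deg P/2^j,\qquad b=\deg Q/2^j,\qquad d=\lfloor\deg G/2^j\rfloor.
	\]
	Then $a+d\leq k/2^j$ and $b+d\leq k'/2^j$. The polynomial $\omega_j(u,v)=\nu_j(G)\,\omega_j(P,Q)$ is nonzero and has at least $n_j-1$ distinct negative roots. By Lemma \ref{l:Forms}(c),
	\[
		n_j-1\leq\lfloor d/2\rfloor+\frac{a+b-1}{2}\leq\lfloor d/2\rfloor+n_j-d-\frac12.
	\]
	This forces $d=0$ and $a+b\geq 2n_j-1$. Thus $\deg P=k$ or $\deg Q=k'$, and so $G$ is a constant $x\neq 0$. In the first case $x\in U_1$, and in the second $x\in U_2$. The two cases exclude each other, so $a+b=2n_j-1$. This gives (I) or (II).
\end{proof}

\section{From bundle maps to bilinear maps}\label{s:Lin}

In this section we prove Theorem \ref{t:Lin}. We need two lemmas. The first one uses the familiar device of lowering the degree of a matrix by adding rows and columns, known as Higman's linearization trick.

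\begin{lem}\label{l:Higman}
	Let $H$ be a Euclidean space and let $T$ be a subbundle of the trivial bundle with fibre $W$ over the projective space of $H$. Suppose that $T$ embeds in a trivial bundle of rank $m$. Then, for all sufficiently large $f$, there are linear maps
	\[
		\Lambda(x):\R^f\to W\oplus\R^{f+m-\dim W},\qquad x\in H,
	\]
	whose matrix entries are quadratic forms in $x$, such that $\Lambda(x)y\notin T_x\oplus 0$ whenever $x\neq 0$ and $y\neq 0$.
\end{lem}
\begin{proof}
	Choose a bundle $T'$ with $T\oplus T'\cong\R^m$, and let $T^\perp$ be a complement of $T$ in $W$. Then
	\[
		T^\perp\oplus\R^m\cong T^\perp\oplus T\oplus T'\cong W\oplus T'.
	\]
	So there are linear maps $A(x):W\to W\oplus\R^m$, continuous and even on the unit sphere of $H$, that are injective modulo $T_x\oplus 0$. This condition survives uniform approximation. By the Stone--Weierstrass theorem we may assume that
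	\[
		A(x)=\sum_\mu\mu(x)A_\mu\qquad\text{for }|x|=1,
	\]
	where $\mu$ runs over all monomials of even degree up to some bound, in orthonormal coordinates on $H$.

	For each such $\mu\neq 1$, choose a factorization $\mu=q_\mu\mu'$ with $q_\mu$ a quadratic monomial. On tuples $y=(y_\mu)$ of vectors in $W$, define
	\[
		\Lambda(x)y=\Big(|x|^2\sum_\mu A_\mu y_\mu,\ \big(|x|^2y_\mu-q_\mu(x)y_{\mu'}\big)_{\mu\neq 1}\Big).
	\]
	The dimension of the target exceeds that of the source by $m$. Suppose that $|x|=1$ and $\Lambda(x)y\in T_x\oplus0$. The last coordinates give $y_\mu=\mu(x)y_1$ for all $\mu$. Then $A(x)y_1\in T_x\oplus 0$, so $y=0$. To increase $f$ by one, take the direct sum with the $1\times1$ matrix $|x|^2$.
\end{proof}

\begin{lem}\label{l:Limit}
	Let $\Psi:Z\to X$ and $F:X\to Y$ be smooth maps of finite-dimensional real vector spaces with $F\circ\Psi=0$. Suppose that $x=\Psi(z)$ and $\im d\Psi_z=\ker dF_x$. If $x_i\to x$, $\varepsilon_i\to0$ with $\varepsilon_i>0$, and $F(x_i)/\varepsilon_i\to y$, then $y\in\im dF_x$.
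\end{lem}
\begin{proof}
	Let $C$ be a complement of $\ker dF_x$. The map $Z\times C\to X$ given by $(z',c)\mapsto\Psi(z')+c$ is a submersion at $(z,0)$. So for large $i$ we can write $x_i=\Psi(z_i)+c_i$, with $z_i\to z$ and $c_i\to 0$. Since $F(\Psi(z_i))=0$, we have $F(x_i)=dF_x(c_i)+o(|c_i|)$. The map $dF_x$ is injective on $C$, so $|c_i|=O(\varepsilon_i)$. Therefore $dF_x(c_i/\varepsilon_i)\to y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lin}]
	Let $m=\tau(r,s)$. By (\ref{e:Gamma}), the spaces $\Gamma(x,U_2)\subseteq W$, for $0\neq x\in U_1$, form a bundle isomorphic to $s\xi$ over $\RP^{r-1}$. Likewise, the spaces $\Gamma(x,U_1)$, for $0\neq x\in U_2$, form a bundle isomorphic to $r\xi$ over $\RP^{s-1}$. Apply Lemma \ref{l:Higman} to both bundles with the same $f$. Denote the resulting maps by $\Lambda(x)$, $x\in U_1$, and $\Lambda'(x)$, $x\in U_2$. Put
	\[
		b=f+m-(M-1),\qquad e=p(M-1)+f,\qquad K_0=2^eM.
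	\]
	These numbers depend only on $r$ and $s$. Given positive multiples $K=Mk$ and $K'=Mk'$ of $K_0$, define $V$ and $V'$ by (\ref{e:V}).

	\medskip
	\emph{The construction.}
	Let $W[w]_{<p}$ be the space of polynomials of degree less than $p$. Identify $\R^e$, with coordinates indexed by $0,\dots,e-1$, with $W[w]_{<p}\oplus\R^f$. For $x\in U_1$ define
	\[
		\widehat\Lambda(x):\R^e\to W[w]_{<p}\oplus W\oplus\R^b,\qquad
		\widehat\Lambda(x)(y',y'')=\big(|x|^2y',\Lambda(x)y''\big).
	\]
	Its $j$--th column is quadratic in $x$, so it equals $\beta_j(x,x)$ for some bilinear map $\beta_j$ on $U_1\times U$. In the same way, $\Lambda'$ gives bilinear maps $\beta'_j$ on $U_2\times U$. Define a bilinear map on $V\times V'$ by
	\[
		B(u,v)=\sum_{j=0}^{e-1}\Big(\beta_j(u_k,v_{k'-2^j})+\beta'_j(v_{k'},u_{k-2^j})\Big).
	\]
	Let $B_0,B_1,B_2$ be its components in $W[w]_{<p}$, $W$ and $\R^b$. For $\varepsilon>0$ put
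	\[
		\Phi_\varepsilon=\Big(\Omega+\varepsilon\big(B_0+w^{k+k'+p}B_1\big),\ \Theta,\ B_2\Big).
	\]
	The first component is a $W$--valued polynomial of degree at most $k+k'+p$. Hence the target of $\Phi_\varepsilon$ has dimension
	\[
		(M-1)(k+k'+p+1)+(k+k'-\sigma-e)+b=K+K'-\sigma+m.
	\]
	Here $\sigma\geq0$, and $\sigma=\alpha(K)-1$ if $K=K'$. So both inequalities follow once we show that $\Phi_\varepsilon$ is nonsingular for small $\varepsilon$.

	\medskip
	\emph{A limit of zeros.}
	Suppose it is not. Then there are $\varepsilon_i\to0$ and pairs of unit vectors on which $\Phi_{\varepsilon_i}$ vanishes. We may assume that these pairs converge to a pair $(u,v)$. The maps $\Omega$, $\Theta$ and $B_2$ vanish on $(u,v)$. By Propositions \ref{p:Omega} and \ref{p:Theta}, $u=xP$ and $v=xQ$ with $P,Q$ coprime, and (I) or (II) holds. The two cases are symmetric, so we assume (I). Then $v_{k'}=0$, and
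	\begin{equation}\label{e:BValue}
		B(u,v)=\widehat\Lambda(x)y,\qquad\text{where}\quad y=(y',y'')=\big(P_kQ_{k'-2^j}\big)_{0\leq j<e}\neq0.
	\end{equation}

	We apply Lemma \ref{l:Limit} to $F=\Omega$, regarded as a map on $V\oplus V'$, and to
	\[
		\Psi(\tilde x,\tilde P,\tilde Q)=(\tilde x\tilde P,\tilde x\tilde Q),\qquad
		\tilde x\in U_1,\quad\deg\tilde P\leq k,\quad\deg\tilde Q<k'.
	\]
	Since $\Omega$ is alternating, $F\circ\Psi=0$ and
	\[
		dF_{(u,v)}(\dot u,\dot v)=\Omega(x,P\dot v-Q\dot u).
	\]
	Suppose that this vanishes. By Proposition \ref{p:Omega}, $P\dot v=Q\dot u$ in $(U/\R x)[w]$. As $P,Q$ are coprime, $\dot u=\zeta P$ and $\dot v=\zeta Q$ there, for some $\zeta\in(U/\R x)[w]$. Since $\deg P=k$ and $\dot u\in V$, the element $\zeta$ is a constant in $U_1/\R x$. Lift it to $\dot x\in U_1$. Then
	\[
		\dot u=\dot xP+x\dot P,\qquad\dot v=\dot xQ+x\dot Q
	\]
	for scalar polynomials with $\deg\dot P\leq k$ and $\deg\dot Q\leq k'$. Moreover, $x\dot Q_{k'}=\dot v_{k'}\in U_1\cap U_2=0$, so $\deg\dot Q<k'$. Thus $(\dot u,\dot v)\in\im d\Psi_{(x,P,Q)}$, and the hypothesis of Lemma \ref{l:Limit} holds.

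	\medskip
	\emph{The contradiction.}
	The lemma gives $(\dot u,\dot v)\in V\oplus V'$ such that $h=P\dot v-Q\dot u$ satisfies
	\begin{equation}\label{e:Linearized}
		\Omega(x,h)+B_0(u,v)+w^{k+k'+p}B_1(u,v)=0.
	\end{equation}
	We have $\deg h\leq k+k'$ and $h_{k+k'}=P_k\dot v_{k'}\in U_2$. The coefficient of $w^{k+k'+p}$ in (\ref{e:Linearized}) therefore shows that $B_1(u,v)\in\Gamma(x,U_2)$. Since also $B_2(u,v)=0$, we get $\Lambda(x)y''\in\Gamma(x,U_2)\oplus0$. Hence $y''=0$ and $B_1(u,v)=0$.

	Now (\ref{e:Linearized}) says that $\Omega(x,h)=-|x|^2y'$, a polynomial of degree less than $p$. The left-hand side depends only on the class of $h$ in $(U/\R x)[w]$. If this class were nonzero, of degree $d$, then by (\ref{e:Gamma}) the coefficient of $w^{d+p}$ in $\Omega(x,h)$ would be nonzero. So the class is zero, and $y'=0$. This contradicts (\ref{e:BValue}).
\end{proof}

\section{Euler classes and immersions}\label{s:Euler}

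\subsection*{Stable cohomotopy Euler classes}
Let $\eta$ be a real vector bundle over a finite complex $X$. For a spectrum $E$, write $E^*(X;-\eta)$ for the cohomology of the Thom spectrum $X^{-\eta}$. This spectrum has cells in dimensions at most $\dim X-\rk\eta$. The zero section defines the Euler class $\gamma(\eta)\in\mathbb S^0(X;-\eta)$, where $\mathbb S$ is the sphere spectrum. It is multiplicative in direct sums.

On a product of two projective spaces, let $\lambda$ be the tensor product of the two tautological line bundles. A nowhere zero section of $N\lambda$ over $\RP^a\times\RP^b$ amounts, after normalization, to a map $S^a\times S^b\to S^{N-1}$ that is odd in each variable. We use two published results.
\begin{enumerate}
\item[(C)] If $\eta$ has a nowhere zero section, then $\gamma(\eta)=0$. The converse holds if $\dim X<2(\rk\eta-1)$ \cite[\S2]{Crabb}.
\item[(AGJ)] If $N-1>n$, then $\RP^n$ immerses in $\R^{N-1}$ if and only if $N\lambda$ has a nowhere zero section over $\RP^n\times\RP^n$ \cite{AGJ}.
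\end{enumerate}

Fix $c\geq1$. Let $E$ be the Postnikov section of $\mathbb S$ that retains the stable stems $\pi_0,\dots,\pi_c$. It is a commutative ring spectrum. Let $\gamma_E(\eta)\in E^0(X;-\eta)$ be the image of $\gamma(\eta)$. If $\eta$ is $E$--oriented, the Thom isomorphism takes $\gamma_E(\eta)$ to the usual Euler class in $E^{\rk\eta}(X)$.

\begin{lem}\label{l:Criterion}
	Suppose that $N\geq n+2$, $N\geq 2n-c$, and $\gamma_E(N\lambda)=0$ over $\RP^n\times\RP^n$. Then $\imm(n)\leq N-1$.
\end{lem}
\begin{proof}
	The Thom spectrum of $-N\lambda$ has dimension at most $c$, and the fibre of $\mathbb S\to E$ is $c$--connected. So $\gamma(N\lambda)=0$. Now apply (C) and (AGJ).
\end{proof}

\subsection*{High powers of Euler classes}
Let $q>c$ be a power of two so large that $q\xi$ is stably trivial over $\RP^{c+2}$ \cite{Adams}. Then $q\xi$ has an $E$--Thom class over $\RP^{c+2}$. This class extends over $\RP^\infty$, because $E$ has no homotopy above degree $c$. This is the mechanism of James periodicity. Let $x\in E^q(\RP^\infty)$ be the resulting Euler class.

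Put $\mathcal B=\RP^\infty\times\RP^\infty$. Let $x_1,x_2,z\in E^q(\mathcal B)$ be the pullbacks of $x$ along the two projections and along the classifying map of $\lambda$. Thus $z$ is an Euler class of $q\lambda$. We use the same letters for restrictions to products of finite projective spaces.

\begin{lem}\label{l:Power}
	The groups $E^i(\mathcal B)$, $i>0$, are annihilated by $4^{c+1}$. There is a power of two $Q$ such that $z^j=(x_1+x_2)^j$ for every positive multiple $j$ of $Q$.
\end{lem}
\begin{proof}
	The group $E^i(\mathcal B)$ has a filtration whose quotients are subquotients of $H^{i+l}(\mathcal B;\pi_l)$, $0\leq l\leq c$. For $i>0$ these are annihilated by $4$, since $\mathcal B$ is the classifying space of a group of order four.

	Let $\delta=z-x_1-x_2$, and let $t_1,t_2$ be the standard generators of $H^1(\mathcal B;\Z/2)$. The image of $\delta$ in cohomology modulo two is $(t_1+t_2)^q-t_1^q-t_2^q=0$. By the K\"unneth formula, $H^q(\mathcal B;\Z)$ has exponent two, so it injects into $H^q(\mathcal B;\Z/2)$. Hence $\delta$ lifts to the fibre $I$ of $E\to H\Z$. The spectrum $I^{\wedge(c+1)}$ is $c$--connected, so every map from it to $E$ is null. It follows that $\delta^{c+1}=0$.

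	Choose a power of two $Q$ such that $4^{c+1}$ divides $\binom Qi$ for $1\leq i\leq c$. The binomial formula gives $z^Q=(x_1+x_2+\delta)^Q=(x_1+x_2)^Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Imm}]
	Let $2^{a(h)}$ be the largest power of two dividing $2|\pi_1|\dotsm|\pi_h|$. In particular, $a(0)=1$. Given $c$, choose $E$, $q$ and $Q$ as above, with $q>h$. Let $g=qG$, where $G$ is a positive multiple of $4^{c+1}Q$ and $\alpha(G)>a(h)$. Put $n=g+h$.

	Over $\RP^n$ we have $x^{G+1}=0$, because $g+q>n$. The group $E^g(\RP^n)$ has a filtration whose quotients are subquotients of $H^{g+l}(\RP^n;\pi_l)$, $0\leq l\leq h$. The first of these is $\Z/2$, and the others are subquotients of the groups $\pi_l$. The order of $x^G$ is a power of two by Lemma \ref{l:Power}. Therefore
	\begin{equation}\label{e:Order}
		2^{a(h)}x^G=0\quad\text{in }E^g(\RP^n).
	\end{equation}
	Note that this exponent does not depend on $c$.

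	By Lemma \ref{l:Power}, over $\RP^n\times\RP^n$ we have
	\begin{equation}\label{e:Expansion}
		z^{2G-Q}=\sum_{i=0}^Q\binom{2G-Q}{G-i}\,x_1^{G-i}\,x_2^{G-Q+i}.
	\end{equation}
	The $2$--adic valuation of $\binom{A+A'}{A}$ is $\alpha(A)+\alpha(A')-\alpha(A+A')$. Let $v\geq 2c+2$ be the $2$--adic valuation of $G/Q$. Then
	\[
		\alpha(2G-Q)=\alpha(G)+v,\qquad
		\alpha(G-i)=\alpha(G)-1+v+\alpha(Q-i)\quad\text{for }0<i\leq Q.
	\]
	For $0<i<Q$, the coefficient in (\ref{e:Expansion}) thus has valuation
	\[
		\alpha(G)-2+v+\alpha(i)+\alpha(Q-i)\geq 2c+2,
	\]
	and the term vanishes by Lemma \ref{l:Power}. For $i=0$ and $i=Q$ the valuation is $\alpha(G)-1\geq a(h)$, and the term vanishes by (\ref{e:Order}).

	So $z^{2G-Q}=0$, that is, $\gamma_E((2g-qQ)\lambda)=0$. Let $N=2n-c$. Then $N\geq 2g-qQ$, so $\gamma_E(N\lambda)=0$ by multiplicativity. Also $N\geq n+2$, and Lemma \ref{l:Criterion} completes the proof.
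\end{proof}

\section{Applications}

\subsection*{Exact values}
When the binary expansions of $K$ and $K'$ have no common one, Theorem \ref{t:Lin} is matched by a lower bound.

\begin{prp}\label{p:Exact}
	For every $g\geq 8$ there is a power of two $K_1$ with the following property. If $K,K'$ are positive multiples of $K_1$ and $\binom{K+K'}{K}$ is odd, then
	\[
		(K+g+1)\sh(K'+g+1)=K+K'+\imm(g)+1.
	\]
\end{prp}
\begin{proof}
	Put $N=\imm(g)$. If $N\leq g+1$, then $(g+1)\xi$ or $(g+2)\xi$ is stably trivial over $\RP^g$. But the stable class of $\xi$ has order $2^{\varphi}$, where $\varphi$ counts the integers $1\leq i\leq g$ congruent to $0$, $1$, $2$ or $4$ modulo $8$ \cite[Theorem 7.4]{Adams}. For $g\geq8$ this order exceeds $g+2$. So $N\geq g+2$.

	Take $c=2g$, choose $E,q,Q$ as in Section \ref{s:Euler}, and let $K_1=qQK_0$, where $K_0$ is given by Theorem \ref{t:Lin} for $r=s=g+1$. The upper bound follows from that theorem and (\ref{e:TauImm}).

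	Suppose that there is a nonsingular map with target of dimension $K+K'+N$. Over $X=\RP^{K+g}\times\RP^{K'+g}$ we then have $z^{(K+K')/q}\,\gamma_E(N\lambda)=0$. Since $q>g$, Lemma \ref{l:Power} gives
	\[
		z^{(K+K')/q}=\binom{(K+K')/q}{K/q}\,x_1^{K/q}x_2^{K'/q}.
	\]
	The coefficient is odd, and the order of $x_1$ is a power of two. Hence
	\begin{equation}\label{e:Corner}
		x_1^{K/q}x_2^{K'/q}\,\gamma_E(N\lambda)=0.
	\end{equation}

	The class $x_1^{K/q}x_2^{K'/q}$ is the Euler class of $K\xi\times K'\xi$. The first $K$ and $K'$ homogeneous coordinates define a section of this bundle that vanishes transversally along $Y=\RP^g\times\RP^g$. The Thom space of the normal bundle of $Y$ is $X/X_0$, where
	\[
		X_0=(\RP^{K-1}\times\RP^{K'+g})\cup(\RP^{K+g}\times\RP^{K'-1}).
	\]
	So multiplication by this Euler class is the composition
	\[
		E^0(X;-N\lambda)\to E^0(Y;-N\lambda)\xrightarrow{\cong}E^{K+K'}(X,X_0;-N\lambda)\to E^{K+K'}(X;-N\lambda).
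	\]
	We have $\dim X_0-N<K+K'-1$, so $E^{K+K'-1}(X_0;-N\lambda)=0$ and the last map is injective. By (\ref{e:Corner}), $\gamma_E(N\lambda)$ vanishes over $Y$. Lemma \ref{l:Criterion} now gives $\imm(g)\leq N-1$, a contradiction.
\end{proof}

For example, we can take $K=2^jK_1$ and $K'=K-K_1$ with $j\geq1$. The two sizes then tend to infinity while their difference stays fixed.

\subsection*{Spaces of matrices without elements of rank one}
A bilinear map is nonsingular exactly when the kernel of the induced linear map on $\R^r\otimes\R^s$ contains no tensor of rank one. Hence the largest dimension of a space of real $r\times s$ matrices containing no matrix of rank one is $rs-(r\sh s)$. For complex square matrices of size $n+1$, the largest dimension is $n^2$. Theorem \ref{t:Main}(a) shows that the excess of the real value over the complex one is not bounded by any function of $\alpha(n)$.

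\begin{cor}
	For every $c\geq1$ there are infinitely many $n$ with $\alpha(n)=3$ for which some space of real $(n+1)\times(n+1)$ matrices of dimension $n^2+c$ contains no matrix of rank one.\qed
\end{cor}

\end{document}
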